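\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\ruitje}{\hfill $\lozenge$}
\newcommand{\pf}{\rightharpoonup}
\newcommand{\asm}{\mathsf{Asm}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ck}{\mathsf{k}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\II}{\mathbb{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\title{Slicing Realizability Toposes over Arbitrary Objects}
\author{Claude}
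\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\textsc{Abstract}}

\begin{footnotesize}{\setlength{\parindent}{0pt}
Stekelenburg and Zoethout proved that categories of assemblies for internal partial combinatory algebras (PCAs) are closed under slicing. For realizability toposes, this takes care of the slices over assemblies. We settle the case of an arbitrary object. Given a PCA over a Grothendieck topos and an object $X$ of its realizability topos, we show that the slice over $X$ is a realizability topos over some Grothendieck topos if and only if $X$ is the quotient of a partitioned assembly by a partitioned equivalence relation. In that case, we write down the PCA. The condition holds for all assemblies and for certain other objects, but it fails for the subobject classifier whenever the PCA is nontrivial. Along the way, we prove that a realizability topos determines its Grothendieck base. For equivalences that respect the base, the classification holds over every exact category.
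}\end{footnotesize}

\section{Introduction}

Realizability attaches two categories to a partial combinatory algebra (PCA) $A$: the category of assemblies $\asm(A)$, and its ex/reg completion, the realizability topos $\RT(A)$. Toposes are closed under slicing. Realizability toposes of ordinary PCAs are not, because their terminal object is projective. One may therefore try to widen the notion of a PCA until the slices are accounted for.

For categories of assemblies, this has been achieved. W.~Stekelenburg lets $A$ be an object of a base category $\cC$, equipped with a filter $\phi$ of subobjects that count as computable. He showed that the resulting categories $\asm(A,\phi)$ are closed under slicing (\cite{wps}, Example 2.2.26; \cite{wps2}, Section 4.4). J.~Zoethout extended this to regular base categories and made it explicit (\cite{Z}, Theorem 5.4): for every assembly $I$, there is an equivalence
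\[\asm(A,\phi)/I\simeq\asm(|I|^\ast(A),\phi_I),\]
where the PCA on the right lives over $\cC/|I|$. Passing to ex/reg completions gives a description of $\RT(A,\phi)/I$. This leaves out the objects of $\RT(A,\phi)$ that are not assemblies, and we know of no earlier criterion for these. (Slices of realizability toposes are also the topic of \cite{Z0}. The recent paper \cite{maruyama} treats a different question, namely slices of the effective $\infty$-topos over Eilenberg--MacLane objects.)

In this paper, we determine exactly which slices of $\RT(A,\phi)$ are realizability toposes. Call an assembly \emph{partitioned} if, up to isomorphism, each of its elements is realized by just one tuple of elements of $A$ (Definition~\ref{partitioned}). The answer involves the following notion.

\begin{defi}\label{presentation}
A \emph{partitioned presentation} of an object $X$ of $\RT(A,\phi)$ is a regular epimorphism $P\to X$ such that both $P$ and $P\times_XP$ are partitioned. \ruitje
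\end{defi}

For a PCA $(A,\phi)$ over a Grothendieck topos, our main result (Theorem~\ref{main}) reads:
\begin{quote}
\emph{The category $\RT(A,\phi)/X$ is equivalent to the realizability topos of some PCA over some Grothendieck topos if and only if $X$ has a partitioned presentation.}
\end{quote}
Nothing is assumed about the filter, and the equivalence need not respect any additional structure. Some restriction on the new base is unavoidable, since every topos is the realizability topos of the one-point PCA over itself. If we do ask the equivalence to respect the base, then the same classification holds over an arbitrary exact category.

Every assembly has a partitioned presentation, so the known closure result is a special case. There are other such objects, and they give slices of the effective topos $\Eff$ that are not equivalent to $\Eff/I$ for any assembly $I$ (Example~\ref{groups}). On the other hand, the subobject classifier has a partitioned presentation only if $A\cong 1$ (Theorem~\ref{omega}). Thus the closure theorem for assemblies fails at the level of toposes for \emph{every} nontrivial PCA.

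Section~\ref{sec_prelim} collects the background. In Section~\ref{sec_pres}, we bring partitioned presentations into a normal form, from which Section~\ref{sec_constr} builds the PCA for the slice. In Section~\ref{sec_base}, we show that a Grothendieck base can be recovered from the bare category. Section~\ref{sec_class} completes the classification and contains the examples.

All our categories are locally small and well-powered, and the ambient set theory includes choice. No choice principle is assumed in the base category. A \emph{cover} is a regular epimorphism, and an object $Z$ is \emph{inhabited} if $Z\to1$ is a cover. References to \cite{Z} follow the numbering of the arXiv version.

\section{PCAs and Realizability Categories}\label{sec_prelim}

This section recalls the definitions from \cite{wps} and \cite{Z}, and isolates the properties of realizability that we need. We fix an exact category $\cC$. Statements about elements of objects of $\cC$ are to be read in its internal regular logic.

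\begin{defi}
A \emph{PCA} over $\cC$ consists of an inhabited object $A$, a partial map $A\times A\pf A$, written $(a,b)\mapsto ab$ and associated to the left, and a set $\phi$ of inhabited subobjects of $A$, such that:
\begin{itemize}
\item[(i)] $\phi$ is upwards closed, and if $U,V\in\phi$ and application is defined on $U\times V$, then the image $UV$ is in $\phi$;
\item[(ii)] for each term $t(x_1,\ldots,x_n)$ built from variables by application, some $U\in\phi$ \emph{realizes} $t$. This means that for all $r\in U$ and $\vec a\in A^n$, the element $ra_1\cdots a_{n-1}$ is defined, and $ra_1\cdots a_n$ is defined and equal to $t(\vec a)$ whenever the latter is defined. \ruitje
\end{itemize}
\end{defi}

We fix $\mathsf K,\mathsf S\in\phi$ realizing $t(x,y)=x$ and $t(x,y,z)=xz(yz)$. Inside $\cC$, we may pick $\ck\in\mathsf K$ and $\cs\in\mathsf S$. The usual bracket abstraction then turns a term $t$ into a term $\lambda x.t$ in $\ck$, $\cs$ and the remaining variables of $t$. This term is always defined, and $(\lambda x.t)a$ is the value of $t$ at $x=a$ whenever that value exists. We write $\langle a_1,\ldots,a_n\rangle$ for the value of $\lambda z.zx_1\cdots x_n$ at $\vec x=\vec a$. This code depends on $\ck$ and $\cs$. However, its components can be recovered without knowing $\ck$ and $\cs$, by applying it to realizers of the projections.

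\begin{defi}
An \emph{assembly} $Y$ is an object $|Y|$ of $\cC$ with a total relation $E_Y\subseteq|Y|\times A$. If $E_Y(y,a)$, we say that $a$ \emph{realizes} $y$. A \emph{morphism} $Y\to Y'$ is an arrow $f\colon|Y|\to|Y'|$ that has a \emph{tracker}: a $U\in\phi$ such that, whenever $r\in U$ and $a$ realizes $y$, the element $ra$ is defined and realizes $f(y)$. \ruitje
\end{defi}

\begin{conv}
We say that an element of $A$ with a certain property \emph{can be computed} from $a_1,\ldots,a_n$ if it is given by a term in the $a_i$ and in parameters ranging over members of $\phi$, where every choice of the parameters must work. Thus $f$ is a morphism precisely when a realizer of $f(y)$ can be computed from a realizer of $y$. \ruitje
\end{conv}

We use the following facts from \cite{Z}, Proposition 4.4 and its proof. The category $\asm(A,\phi)$ of assemblies is regular. The faithful functor $\Gamma\colon Y\mapsto|Y|$ has a fully faithful right adjoint $\nabla\colon S\mapsto(S,S\times A)$, and both are regular. An element of a pullback or product is realized by the codes of tuples of realizers of its components. Finally, $f\colon Y\to Y'$ is a cover if and only if it has a \emph{witness}: a $U\in\phi$ such that, whenever $r\in U$ and $a$ realizes $y'$, the element $ra$ is defined and realizes some $y$ with $f(y)=y'$.

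The \emph{realizability category} $\RT(A,\phi)$ is the ex/reg completion of $\asm(A,\phi)$. It is a topos when $\cC$ is a topos \cite{wps}. Recall (\cite{elephant}, Section A3.3; \cite{BM}, Section 5) that the ex/reg completion of a regular category $\mathcal R$ is characterized as an exact category containing $\mathcal R$ as a full subcategory that is closed under finite limits and subobjects, and whose objects cover all objects. Regular functors from $\mathcal R$ to exact categories, and natural transformations between them, extend essentially uniquely to the completion. In particular, $\Gamma\dashv\nabla$ extends to $\RT(A,\phi)$.

\begin{rem}
The bases in \cite{Z} are merely regular. For the study of $\RT$, nothing is lost by assuming exactness. A PCA over a regular category is also a PCA over its ex/reg completion, and the characterization above shows that the two realizability categories agree. \ruitje
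\end{rem}

Part of this structure is inherited by all slices.

\begin{defi}
A \emph{based category} over an exact category $\cD$ is an exact category $\cF$ with regular functors $\Gamma\colon\cF\to\cD$ and $\nabla\colon\cD\to\cF$ such that $\Gamma\dashv\nabla$ and $\nabla$ is fully faithful.
\begin{itemize}
\item[(i)] An object $Y$ is \emph{separated} if the unit $Y\to\nabla\Gamma Y$ is mono.
\item[(ii)] A morphism is \emph{prone} if its naturality square for the unit is a pullback.
\item[(iii)] A mono is \emph{dense} if $\Gamma$ inverts it.
\item[(iv)] An equivalence between based categories is \emph{based} if, together with some equivalence of the bases, it commutes with $\Gamma$ up to isomorphism. \ruitje
\end{itemize}
\end{defi}

A based equivalence also commutes with $\nabla$, so it preserves the notions (i)--(iii). Up to isomorphism, the separated objects of $\RT(A,\phi)$ are the assemblies. We often write $f$ for $\Gamma f$. The following properties are formal.
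\begin{itemize}
\item[(P1)] Prone morphisms are closed under composition, pullback and products. If $Y'\to Y$ is prone, then lifts of a morphism $Z\to Y$ to $Y'$ correspond bijectively to lifts of $\Gamma Z\to\Gamma Y$ to $\Gamma Y'$.
\item[(P2)] Each arrow $S\to\Gamma Y$ underlies an essentially unique prone morphism into $Y$, which is a mono or a cover if $S\to\Gamma Y$ is. For $U\subseteq\Gamma Y$, we write $Y_U\subseteq Y$ for the prone subobject on $U$.
\item[(P3)] If $gf$ is prone and the codomain of $f$ is separated, then $f$ is prone.
\end{itemize}
For (P3), let $f\colon Z\to Y$, and let $Y'\to Y$ be the prone morphism over $\Gamma f$. By (P1), there are morphisms $Z\to Y'\to Z$ over the identity of $\Gamma Z$ whose composite is the identity. The other composite is the identity because $Y'$ is separated.

If $X$ is any object of $\cF$, then $\cF/X$ is based over $\cD/\Gamma X$. The left adjoint is induced by $\Gamma$, and the right adjoint sends $S\to\Gamma X$ to $X\times_{\nabla\Gamma X}\nabla S$. By pullback pasting, a morphism is prone in $\cF/X$ if and only if it is prone in $\cF$.

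From now on, we write $\cE=\RT(A,\phi)$. The \emph{object of realizers} $R$ is the assembly on $A$ in which each element is realized only by itself. For $U\in\phi$, the object $R_U$ is inhabited, with witness $\mathsf KU$.

\begin{defi}\label{partitioned}
An object $P$ of $\cE$ is \emph{partitioned} if there is a prone morphism $\alpha\colon P\to R^n$ for some $n\geq1$. \ruitje
\end{defi}

Partitioned objects are assemblies, and a morphism $\alpha\colon P\to R^n$ from an assembly is prone precisely when a realizer of $p$ can be computed from $\alpha(p)$. If $\phi$ is generated by singletons, then we can fix a coding of tuples, and we obtain the usual partitioned assemblies up to isomorphism.

\begin{lem}\label{basic}
\begin{itemize}
\item[\textup{(}i\textup{)}] Every object of $\cE$ is covered by an object that has a prone morphism to $R$.
\item[\textup{(}ii\textup{)}] Given $P\to Y\leftarrow Q$ with $Y$ an assembly, $P\times_YQ\to P\times Q$ is prone. So if $P$ and $Q$ are partitioned, then so is $P\times_YQ$.
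\end{itemize}
\end{lem}
\begin{proof}
For an assembly $Y$, let $\hat Y$ be the prone subobject of $\nabla|Y|\times R$ on $E_Y$. Then $\hat Y\to R$ is prone and $\hat Y\to Y$ is a cover, which proves (i). For (ii), the diagonal of $Y$ is prone by (P3).
\end{proof}

The next four lemmas are versions, valid without choice in $\cC$, of familiar features of $\Eff$: Church's thesis, the discreteness of the natural numbers \cite{HRR}, the projectivity of partitioned assemblies \cite{RR}, and Shanin's principle (see \cite{jaap}).

\begin{lem}\label{tracking}
Let $\alpha\colon P\to R^n$ be prone, let $W\to P$ be a cover and let $f\colon W\to R$. Then there is a $V\in\phi$ such that, for all $v\in V$ and $p\in\Gamma P$, the element $v\,\alpha_1(p)\cdots\alpha_n(p)$ is defined and equal to $f(w)$ for some $w\in\Gamma W$ over $p$.
\end{lem}
\begin{proof}
After covering $W$, we may assume that it is an assembly. From $\alpha(p)$, we compute a realizer of $p$, then a realizer of some $w$ over $p$, and then $f(w)$.
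\end{proof}

\begin{lem}\label{discrete}
\begin{itemize}
\item[\textup{(}i\textup{)}] If $\alpha\colon P\to R^n$ is prone and $f\colon P\to R$, then $\alpha(p)=\alpha(q)$ implies $f(p)=f(q)$ in $\cC$.
\item[\textup{(}ii\textup{)}] If $Q\to Y$ is a prone cover in $\cE$, then every $f\colon Q\to R$ factors through it.
\end{itemize}
\end{lem}
\begin{proof}
For (i), apply Lemma~\ref{tracking} with $W=P$, and use that $V$ is inhabited. For (ii), take a cover $P\to Y$ and a prone $P\to R$. Then $P\times_YQ\to P\to R$ is prone. By (i) and the faithfulness of $\Gamma$ on assemblies, $P\times_YQ\to Q\to R$ coequalizes the kernel pair of $P\times_YQ\to P$. This kernel pair covers that of $Q\to Y$, so $f$ coequalizes the latter.
\end{proof}

\begin{lem}\label{choice}
Let $W\to Q$ be a cover in $\cE$.
\begin{itemize}
\item[\textup{(}i\textup{)}] If $Q$ is partitioned, then there are a $U\in\phi$ and a prone cover $Q'\to R_U\times Q$ such that $Q'\to Q$ lifts to $W$.
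\item[\textup{(}ii\textup{)}] If $Q\to Y$ is prone, then there are a cover $Y'\to Y$ and a prone cover $Q'\to Y'\times_YQ$ such that $Q'\to Q$ lifts to $W$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We may assume that $W$ is an assembly. Let $\alpha\colon Q\to R^n$ be prone. There is a $U\in\phi$ such that, for $u\in U$ and $q\in|Q|$, the element $u\,\alpha_1(q)\cdots\alpha_n(q)$ realizes some $w$ over $q$. The object of all such triples $(u,q,w)$ covers $U\times|Q|$. Let $Q'\to R_U\times Q$ be the corresponding prone cover. Then $(u,q,w)\mapsto w$ is a morphism $Q'\to W$.

(ii) Cover $Y$ by a partitioned $P$, apply (i) to $P\times_YW\to P\times_YQ$, and put $Y'=R_U\times P$.
\end{proof}

\begin{lem}\label{shanin}
Let $N\to Y$ be prone and let $M\subseteq N$. After pulling back along a suitable cover of $Y$, the subobject $M$ is the image of a prone subobject of $N\times R$ under the projection.
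\end{lem}
\begin{proof}
We may assume that $Y$ is an assembly. Then so are $N$ and $M$, and the prone subobject of $N\times R$ on $E_M$ covers $M$.
\end{proof}

Lemmas~\ref{discrete}(ii), \ref{choice}(ii) and~\ref{shanin} concern arbitrary objects of $\cE$. Consequently, they also hold in every slice $\cE/X$, with $X\times R\to X$ in the role of $R$.

\section{Partitioned Presentations}\label{sec_pres}

We now study the notion from Definition~\ref{presentation}. For a morphism $P\to X$, we abbreviate $P\times_XP$ by $P^{(2)}$. For $p,q\in\Gamma P$, we write $p\sim q$ if $p$ and $q$ lie over the same element of $\Gamma X$, that is, if $(p,q)\in\Gamma P^{(2)}$.

\begin{lem}\label{closure}
\begin{itemize}
\item[\textup{(}i\textup{)}] Every assembly has a partitioned presentation.
\item[\textup{(}ii\textup{)}] If $X$ has a partitioned presentation, then so does every subobject of $X$.
\item[\textup{(}iii\textup{)}] If $X$ has a partitioned presentation and $Y\to X$ is a cover, then there is a cover $Q\to Y$ such that $Q\to X$ is a partitioned presentation.
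\end{itemize}
\end{lem}
\begin{proof}
Statement (i) follows from Lemma~\ref{basic}. Now let $P\to X$ be a partitioned presentation and let $Y\to X$ be any morphism. Cover $Y\times_XP$ by a partitioned $Q$. Then $Q\to Y$ is a cover, and
\[Q\times_XQ=(Q\times Q)\times_{P\times P}P^{(2)}\]
is partitioned by Lemma~\ref{basic}(ii). This gives (iii). It also gives (ii), since $Q\times_YQ=Q\times_XQ$ if $Y\to X$ is mono.
\end{proof}

One can think of the realizer of $(p,q)\in P^{(2)}$ as the position of $q$ as seen from $p$. To construct a PCA, we need this position to determine $q$.

\begin{defi}
A \emph{normal presentation} of $X$ consists of a cover $P\to X$ from an assembly, morphisms $\ck\colon P\to R_{\mathsf K}$ and $\cs\colon P\to R_{\mathsf S}$, and a prone morphism $\rho\colon P^{(2)}\to R$, such that
\begin{equation}\label{normal}
p\sim q\sim q'\ \text{ and }\ \rho(p,q)=\rho(p,q')\quad\text{imply}\quad q=q'.
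\end{equation}
We write $\langle\,\cdots\rangle_p$ for the codes formed using $\ck(p)$ and $\cs(p)$. \ruitje
\end{defi}

\begin{prop}\label{normalize}
Every object that has a partitioned presentation has a normal presentation.
\end{prop}
\begin{proof}
Let $P_0\to X$ be a partitioned presentation and put $P=P_0\times R_{\mathsf K}\times R_{\mathsf S}$, with projections $\ck$ and $\cs$. Then $P\to X$ is a cover, and $P^{(2)}\cong P_0^{(2)}\times(R_{\mathsf K}\times R_{\mathsf S})^2$ has a prone morphism $\beta$ to some $R^n$. Define $\rho\colon P^{(2)}\to R$ by
\[\rho(p,q)=\langle\beta_1(p,q),\ldots,\beta_n(p,q)\rangle_p.\]
Since $\beta(p,q)$ can be computed from $\rho(p,q)$, this morphism is prone. The diagonal $P\to P^{(2)}$ is prone by (P3), so $\alpha(p)=\rho(p,p)$ defines a prone morphism $P\to R$. It remains to achieve \eqref{normal}, which we do by passing to a quotient.

Apply Lemma~\ref{discrete}(i) to $\rho$, and to the prone morphism $P^{(2)}\times_PP^{(2)}\to R^2$ given by Lemma~\ref{basic}(ii). We find that, for $p\sim q\sim r$:
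\begin{itemize}
\item[(a)] $\alpha(q)$ depends only on $\rho(p,q)$;
\item[(b)] $\rho(p,r)$ depends only on $\rho(p,q)$ and $\rho(q,r)$.
\end{itemize}
Reason inside $\cC$, and let $p'\sim p\sim q\sim q'$. If $\rho(p,q)=\rho(p,q')$, then (b), applied to $(p',p,q)$ and $(p',p,q')$, yields $\rho(p',q)=\rho(p',q')$. So the condition $\rho(p,q)=\rho(p,q')$ does not depend on $p$. It follows that
\[q\approx q'\quad:\Longleftrightarrow\quad q\sim q'\ \wedge\ \rho(q,q)=\rho(q,q')\]
is an equivalence relation on $|P|$. By (a), $\alpha$ descends to the quotient $|P|/{\approx}$, which exists as $\cC$ is exact. Let $\bar P\to R$ be the prone morphism over the descended arrow. By (P1)--(P3), the quotient map lifts to a prone cover $e\colon P\to\bar P$.

The kernel pair of $e$ is an assembly with underlying object $\approx$. It is contained in $P^{(2)}$, because for $q\approx q'$, the element $\rho(q,q')=\alpha(q)$ can be computed from a realizer of $q$. Hence $P\to X$ factors through a cover $\bar P\to X$. The morphism $P^{(2)}\to\bar P^{(2)}$ is a pullback of $e\times e$, so it is a prone cover too. By Lemma~\ref{discrete}(ii), $\ck$ and $\cs$ descend to $\bar P$, and $\rho$ descends to $\bar\rho\colon\bar P^{(2)}\to R$. By construction, $\bar\rho$ satisfies \eqref{normal}.

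Finally, let $M\to R$ be the prone morphism over $\Gamma\bar\rho$. The comparison $\bar P^{(2)}\to M$ is mono, since $\bar P^{(2)}\subseteq\bar P\times\bar P$ is an assembly. Its composite with $P^{(2)}\to\bar P^{(2)}$ is prone by (P3), hence a cover by (P2). So the comparison is invertible, and $\bar\rho$ is prone.
\end{proof}

\section{A PCA for the Slice}\label{sec_constr}

The goal of this section is to turn a normal presentation of $X$ into a PCA for $\cE/X$. We first give a criterion for recognizing realizability categories. It is a variant, for regular logic, of Stekelenburg's characterization of categories of assemblies by separability, weak genericity and tracking \cite{wps2}; see also \cite{frey}. We include the proof because our bases need not be Heyting categories.

\begin{prop}\label{recognition}
Let $\cF$ be based over $\cD$, let $T$ be a separated object, and let $T\times T\pf T$ be a partial morphism whose domain is a prone subobject. Equip $B=\Gamma T$ with the induced application, and put
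\[\psi=\{U\subseteq B\mid T_U\text{ is inhabited}\}.\]
Suppose that:
\begin{itemize}
\item[\textup{(}a\textup{)}] every object of $\cF$ is covered by an object that has a prone morphism to $T$;
\item[\textup{(}b\textup{)}] for every prone $\beta\colon Q\to T^n$ with $n\geq 1$, every cover $W\to Q$ and every $f\colon W\to T$, there is a $U\in\psi$ with the following property. For all $r\in U$, the element $rb_1\cdots b_{n-1}$ is defined for all $b_i\in B$, and for all $y\in\Gamma Q$, the element $r\,\beta_1(y)\cdots\beta_n(y)$ is defined and equal to $f(w)$ for some $w\in\Gamma W$ over $y$.
\end{itemize}
Then $(B,\psi)$ is a PCA over $\cD$, and there is a based equivalence $\cF\simeq\RT(B,\psi)$.
\end{prop}
\begin{proof}
The set $\psi$ is upwards closed, and its members are inhabited because $\Gamma$ is regular. If $U,V\in\psi$ and $UV$ is defined, then by (P1), application restricts to $T_U\times T_V\to T_{UV}$, so $UV\in\psi$. Each term determines a partial morphism $f\colon T^n\pf T$, whose domain $Q$ is a prone subobject by induction on the term. Condition (b) with $W=Q$ provides a member of $\psi$ realizing the term. So $(B,\psi)$ is a PCA.

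For an assembly $Y$ over $(B,\psi)$, let $\hat Y\in\cF$ be the prone subobject of $\nabla|Y|\times T$ on $E_Y$, and let $HY$ be its image in $\nabla|Y|$. Then $\hat Y\to T$ is prone, and $\Gamma HY=|Y|$ since $E_Y$ is total. Thus morphisms $HY\to HY'$ correspond to arrows $g\colon|Y|\to|Y'|$ such that $\nabla g$ maps $HY$ into $HY'$. We claim that these are exactly the morphisms of assemblies.

If $U\in\psi$ tracks $g$, then $(r,y,b)\mapsto(g(y),rb)$ defines a morphism $T_U\times\hat Y\to\hat Y'$ by (P1). Since $T_U\times\hat Y\to HY$ is a cover, $\nabla g$ maps $HY$ into $HY'$. Conversely, if it does, then $W=\hat Y\times_{HY'}\hat Y'$ covers $\hat Y$. Condition (b), applied to $\hat Y\to T$ and $W\to\hat Y'\to T$, yields a tracker of $g$. So $H\colon\asm(B,\psi)\to\cF$ is fully faithful.

Each $HY$ is separated. Conversely, let $M$ be separated, and take a cover $Q\to M$ and a prone $Q\to T$. Let $Y$ be the assembly on $\Gamma M$ for which $E_Y$ is the image of $\Gamma Q\to\Gamma M\times B$. The induced morphism $Q\to\hat Y$ is prone by (P3) and a cover by (P2). Hence $HY$ is the image of $Q\to\nabla\Gamma M$, which is $M$.

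Thus $H$ identifies $\asm(B,\psi)$ with the separated objects of $\cF$. These are closed under finite limits and subobjects, and by (a), they cover all objects. So $H$ extends to an equivalence $\RT(B,\psi)\simeq\cF$, which is based since $\Gamma H\cong\Gamma$.
\end{proof}

In the PCA below, an element is a program $e$ together with a point $p$. The program has no access to points themselves. It reads and writes them through their positions relative to $p$.

\begin{thm}\label{construction}
Let $(P,\ck,\cs,\rho)$ be a normal presentation of $X\in\cE$. Regard $B=|P|\times A$ as an object of $\cC/\Gamma X$, and for $p\sim q\sim q'$, put
\begin{equation}\label{application}
(p,e)\cdot(q,a)=(q',a')\quad:\Longleftrightarrow\quad e\,\rho(p,q)\,a=\langle\rho(p,q'),a'\rangle_p.
\end{equation}
Let $\psi$ consist of those $U\subseteq B$ for which $(P\times R)_U\to X$ is a cover. Then $(B,\psi)$ is a PCA over $\cC/\Gamma X$, and there is a based equivalence $\cE/X\simeq\RT(B,\psi)$.
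\end{thm}
\begin{proof}
We apply Proposition~\ref{recognition} to the separated object $T=P\times R$ of $\cE/X$.

By \eqref{normal}, the relation \eqref{application} is single-valued, so it defines a partial map. Let $M$ be the prone subobject of $T\times_XT\cong P^{(2)}\times R^2$ on its domain. In the situation of \eqref{application}, the elements $\rho(p,q')$ and $a'$ can be computed from $\rho(p,q)$, $e$ and $a$. As $\rho$ is prone, $(p,e,q,a)\mapsto(p,q',a')$ is therefore a morphism $M\to P^{(2)}\times R=P\times_XT$. It commutes with the projections onto $p\in P$. So its second component is a morphism $M\to T$ \emph{over $X$}, and this morphism induces \eqref{application}.

For condition (a), let $Y\to X$ be given. Cover $Y\times_XP$ by an object $Q$ with a prone morphism to $R$. Then $Q\to Y$ is a cover, and $Q\to P\times R$ lies over $X$ and is prone by (P3).

For condition (b), let $\beta\colon Q\to T^n$, $W\to Q$ and $f\colon W\to T$ be given, where the power $T^n$ is taken in $\cE/X$. The object $P\times_XT^n$ is the $n$-fold fiber power of $P^{(2)}\times R$ over $P$. By Lemma~\ref{basic}(ii), the morphism
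\[P\times_XT^n\to R^{2n},\qquad(p,q_1,a_1,\ldots,q_n,a_n)\mapsto(\rho(p,q_1),a_1,\ldots,\rho(p,q_n),a_n)\]
is prone. Hence so is its composite with $P\times_X\beta$. Apply Lemma~\ref{tracking} to this composite, to the cover $P\times_XW\to P\times_XQ$, and to the morphism
\[P\times_XW\xrightarrow{P\times_Xf}P^{(2)}\times R\longrightarrow R,\]
whose second factor is $(p,q',a')\mapsto\langle\rho(p,q'),a'\rangle_p$. We obtain a $V\in\phi$ with the following property. Let $v\in V$, let $p\in|P|$ and $y\in\Gamma Q$ lie over the same element of $\Gamma X$, and write $\beta_i(y)=(q_i,a_i)$. Then there is a $w\in\Gamma W$ over $y$, with $f(w)=(q',a')$ say, such that
\begin{equation}\label{vworks}
v\,\rho(p,q_1)\,a_1\cdots\rho(p,q_n)\,a_n=\langle\rho(p,q'),a'\rangle_p.
\end{equation}
Now define terms
\[t_n=\lambda x_nz_n.\,vx_1z_1\cdots x_nz_n\qquad\text{and}\qquad t_i=\lambda x_iz_i.\,\langle o,t_{i+1}\rangle\quad(1\leq i<n).\]
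Being abstractions, they are always defined. Let $e(p,v)$ be the value of $t_1$ for the combinators $\ck(p),\cs(p)$ and for $o=\rho(p,p)$. Then $(p,v)\mapsto(p,e(p,v))$ is a morphism $P\times R_V\to T$ over $X$. Let $U\subseteq B$ be the image of its underlying arrow. The morphism factors through $T_U$, and $P\times R_V\to X$ is a cover, so $U\in\psi$.

Reason inside $\cC$, and let $(q_1,a_1),\ldots,(q_n,a_n)\in B$ with all $q_j\sim p$. By \eqref{application} and induction on $i<n$, we have
\[(p,e(p,v))\cdot(q_1,a_1)\cdots(q_i,a_i)=(p,t_{i+1}),\]
where $t_{i+1}$ is evaluated at $x_j=\rho(p,q_j)$ and $z_j=a_j$ for $j\leq i$. If $(q_j,a_j)=\beta_j(y)$ for all $j$, then by \eqref{vworks}, the last application is defined as well, and yields $f(w)$ for some $w$ over $y$. So $U$ is as required.
\end{proof}

\begin{rem}\label{filter}
The filter can be described without reference to $\cE$. We have $U\in\psi$ if and only if $P\times_XT_U\to P$ is a cover. By Lemma~\ref{tracking} and the description of covers between assemblies, this means: there is a $V\in\phi$ such that for all $v\in V$ and $p\in|P|$, we have $v\,\rho(p,p)=\langle\rho(p,q),a\rangle_p$ for some $(q,a)\in U$ with $q\sim p$. \ruitje
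\end{rem}

\section{Uniqueness of the Base}\label{sec_base}

Conceivably, a slice that is not a realizability topos over $\cC/\Gamma X$ could still be one over another Grothendieck topos. In this section, we rule this out. The analogous statement for triposes is false: a topos can carry inequivalent constant objects functors \cite{FS}.

Let $\cF$ be based over a Grothendieck topos. For a set $\Lambda$, we write $\nabla\Lambda$ for $\nabla(\coprod_\Lambda1)$. We put $\II=\nabla\{0,1\}$ and think of it as an interval, as in \cite{FB}. The \emph{endpoints} of a morphism $Z\times\II\to M$ are its two restrictions $Z\to M$. Note that $\Gamma(Z\times\II)\cong\Gamma Z+\Gamma Z$, and that $Z\times\II\to Z$ is a prone cover.

The next lemma rests on the idea of comparing a large set with the set of available trackers, which goes back at least to Longley (\cite{longley}, Proposition 2.3.3).

\begin{lem}\label{paths}
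Suppose that $\cC$ is a Grothendieck topos, let $X\in\cE$, and let $\Lambda$ be a set of larger cardinality than $\phi\times\phi$. For every family of global sections $(m_\mu\colon1\to M)_{\mu\in\Lambda}$ in $\cE/X$, there are $\mu\neq\nu$, an inhabited object $Z$ of $\cE/X$, and a morphism $Z\times\II\to M$ in $\cE/X$ whose endpoints are constant with values $m_\mu$ and $m_\nu$.
\end{lem}
\begin{proof}
We work in $\cE$. Take covers $Y\to X$ and $N\to Y\times_XM$, where $Y$ and $N$ are assemblies. Each $m_\mu$ induces a section of $Y\times_XM\to Y$; let $N_\mu\subseteq N$ be its preimage. Then $N_\mu$ is an assembly and $N_\mu\to Y$ is a cover. Choose a witness $U_\mu$ for this cover and a tracker $V_\mu$ of $N_\mu\to N$. There are $\mu\neq\nu$ with $U_\mu=U_\nu$ and $V_\mu=V_\nu$.

Let $Z$ be the assembly on
\[\{(x_0,x_1,a)\in(|N_\mu|\times_{|Y|}|N_\nu|)\times A\mid E_{N_\mu}(x_0,a)\wedge E_{N_\nu}(x_1,a)\},\]
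where $(x_0,x_1,a)$ is realized by $a$. The projections $Z\to N_\mu$ and $Z\to N_\nu$ are morphisms. They induce the same morphism $Z\to Y$, which is a cover with witness $U_\mu$. The arrow $|Z|+|Z|\to|N|$ given by $x_0$ and $x_1$ is a morphism $Z\times\II\to N$, because $va$ realizes both $x_0$ and $x_1$ in $N$ for all $v\in V_\mu$. It lies over $Y$, since $\Gamma$ is faithful on assemblies. Composing it with $N\to M$ gives the required morphism over $X$.
\end{proof}

\begin{thm}\label{rigidity}
For $i=1,2$, let $(A_i,\phi_i)$ be a PCA over a Grothendieck topos, and let $X_i\in\RT(A_i,\phi_i)$. Then every equivalence $\RT(A_1,\phi_1)/X_1\simeq\RT(A_2,\phi_2)/X_2$ is based.
\end{thm}
\begin{proof}
We regard the two slices as one category $\cF$ with two based structures, and we attach the index $i$ to $\Gamma$, $\nabla$, $\II$, `prone' and `dense'. We write $R_i\in\cF$ for the pullback to $X_i$ of the $i$th object of realizers.

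First, we compare the intervals. Apply Lemma~\ref{paths} for the first structure to the canonical sections of $\nabla_2\Lambda$, and compose with $\nabla_2$ of a function $\Lambda\to\{0,1\}$ sending $\mu$ to $0$ and $\nu$ to $1$. This gives a morphism $Z\times\II_1\to\II_2$ with endpoints $0$ and $1$, where $Z$ is inhabited. By symmetry, and after replacing $Z$ by a product, there is also such a morphism $Z\times\II_2\to\II_1$. By the adjunction $\Gamma_i\dashv\nabla_i$, a morphism $Z\times\II_i\to\II_i$ is determined by its endpoints. So our two morphisms are mutually inverse over $Z$, and we have an endpoint-preserving isomorphism
\begin{equation}\label{intervals}
Z\times\II_1\cong Z\times\II_2\quad\text{over }Z.
\end{equation}

\emph{Step 1. If $q\colon Q\to Y$ is a $1$-prone cover, then every $f\colon Q\to R_2$ factors through $q$.}

Let $q_0,q_1\colon L\to Q$ be the kernel pair of $q$. By (P1), the arrow $[\Gamma_1q_0,\Gamma_1q_1]$ determines a lift $h\colon L\times\II_1\to Q$ of $L\times\II_1\to L\to Y$, and the endpoints of $h$ are $q_0$ and $q_1$. Using \eqref{intervals}, we obtain from $fh$ a morphism $Z\times L\times\II_2\to R_2$. By Lemma~\ref{discrete}(ii), it factors through $Z\times L$, so its endpoints agree. Since $Z$ is inhabited, $fq_0=fq_1$.

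\emph{Step 2. If $U\subseteq Y$ is $1$-prone and $2$-dense, then $U=Y$.}

It suffices to prove this after pulling back along a cover of $Y$, and all the data below are stable under such pullbacks. By \eqref{intervals}, we may therefore identify $Y\times\II_1$ and $Y\times\II_2$ over $Y$. Call this object $N$; then $N\to Y$ is prone in both senses. Let $J\subseteq N$ be the $1$-prone subobject on
\[\Gamma_1Y+\Gamma_1U\subseteq\Gamma_1Y+\Gamma_1Y=\Gamma_1N.\]
Then $J\to Y$ is a $1$-prone cover. Moreover, $J$ contains $U\times_YN$, so $J$ is $2$-dense in $N$.

We show that $J$ is also $2$-prone. By Lemma~\ref{shanin}, we may assume that $J$ is the image of a $2$-prone subobject $W\subseteq N\times R_2$. By Lemma~\ref{choice}(ii), we may further assume that there is a $1$-prone cover $J'\to J$ that lifts to $W$. By Step 1, the component $J'\to R_2$ of this lift factors through some $\tau\colon Y\to R_2$. Let $J''\subseteq N$ be the preimage of $W$ under the graph $N\to N\times R_2$ of the composite $N\to Y\xrightarrow{\tau}R_2$. Then $J''$ is $2$-prone. It contains $J$, since $J'\to N$ factors through it, and it is contained in $J$, since $J$ is the image of $W$.

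So $J$ is both $2$-prone and $2$-dense, which means that $J=N$. Hence $\Gamma_1U=\Gamma_1Y$, and since $U$ is $1$-prone, $U=Y$.

\emph{Step 3. Conclusion.}

If $M\subseteq Y$ is $2$-dense, then Step 2 applies to the $1$-prone subobject of $Y$ on $\Gamma_1M$, and shows that $M$ is $1$-dense. By symmetry, the two structures have the same dense monos. A regular functor inverts a morphism if and only if it inverts the inclusion of its image and the diagonal into its kernel pair. So $\Gamma_1$ and $\Gamma_2$ invert the same morphisms. The essential image of $\nabla_i$ consists of the objects orthogonal to these morphisms, so it does not depend on $i$. It follows that $\Gamma_2\nabla_1$ is an equivalence of the bases, and that $\Gamma_2\cong(\Gamma_2\nabla_1)\Gamma_1$.
\end{proof}

The case $X_1=X_2=1$ is worth stating separately.

\begin{cor}
If two PCAs over Grothendieck toposes have equivalent realizability toposes, then their bases are equivalent, and the given equivalence restricts to the categories of assemblies. \qed
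\end{cor}

\section{Classifying the Slices}\label{sec_class}

We now prove the converse of Theorem~\ref{construction}, and then apply the resulting criterion. The base $\cC$ is again an arbitrary exact category.

\begin{prop}\label{necessity}
If there is a based equivalence $\cE/X\simeq\RT(B,\psi)$ for some PCA $(B,\psi)$, then $X$ has a partitioned presentation.
\end{prop}
\begin{proof}
We identify $\cE/X$ with $\RT(B,\psi)$, and we call the partitioned objects of the latter \emph{$B$-partitioned}. The words `assembly' and `realizer', and the object $R$, keep referring to $(A,\phi)$.

Take a cover $Y\to X$ by an assembly, and a cover $Q\to Y$ such that $Q\to X$ is $B$-partitioned. As $Q$ is separated in $\cE/X$, the morphism $Q\to X\times\nabla\Gamma Q$ is mono. Hence $Q\to Y\times\nabla\Gamma Q$ is mono, and $Q$ is an assembly. So $N=Q\times_XQ\subseteq Q\times Q$ is an assembly as well. Being a product in $\cE/X$, it is also $B$-partitioned.

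Consider the cover $\hat N\to N$ from the proof of Lemma~\ref{basic}, where $\hat N\subseteq\nabla|N|\times R$. Lemma~\ref{choice}(i), applied in $\RT(B,\psi)$, yields a cover $Z\to X$ and a prone cover $N'\to Z\times_XN$ such that $N'\to N$ lifts to $\hat N$. By Lemma~\ref{discrete}(ii), applied in $\cE$, the composite $N'\to\hat N\to R$ factors through a morphism
\[\sigma\colon Z\times_XN\to R.\]
Since $\Gamma N'\to\Gamma(Z\times_XN)$ is a cover, it holds in $\cC$ that $\sigma(z,q,q')$ always realizes $(q,q')\in|N|$.

Now take a cover $(z,q)\colon P\to Z\times_XQ$ and a prone $\alpha\colon P\to R$. Then $P\to X$ is a cover, and we have the morphism
\[\rho\colon P^{(2)}\to R^3,\qquad\rho(p,p')=\big(\alpha(p),\ \alpha(p'),\ \sigma(z(p),q(p),q(p'))\big).\]
Since $P^{(2)}=(P\times P)\times_{Q\times Q}N$, a realizer of $(p,p')$ consists of realizers of $p$ and $p'$, and a realizer of $(q(p),q(p'))$ in $N$. These can be computed from $\rho(p,p')$. So $\rho$ is prone, and $P\to X$ is a partitioned presentation.
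\end{proof}

\begin{thm}\label{main}
Let $(A,\phi)$ be a PCA over an exact category $\cC$, and let $X$ be an object of $\RT(A,\phi)$. The following are equivalent:
\begin{itemize}
\item[\textup{(}i\textup{)}] $X$ has a partitioned presentation;
\item[\textup{(}ii\textup{)}] there is a based equivalence $\RT(A,\phi)/X\simeq\RT(B,\psi)$ for a PCA $(B,\psi)$ over $\cC/\Gamma X$.
\end{itemize}
If $\cC$ is a Grothendieck topos, then they are also equivalent to:
\begin{itemize}
\item[\textup{(}iii\textup{)}] the category $\RT(A,\phi)/X$ is equivalent to $\RT(B,\psi)$ for some PCA $(B,\psi)$ over some Grothendieck topos.
\end{itemize}
\end{thm}
\begin{proof}
Proposition~\ref{normalize} and Theorem~\ref{construction} show that (i) implies (ii), and Proposition~\ref{necessity} is the converse. If $\cC$ is a Grothendieck topos, then so is $\cC/\Gamma X$, so (ii) implies (iii). Finally, an equivalence as in (iii) is based by Theorem~\ref{rigidity}, so Proposition~\ref{necessity} yields (i).
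\end{proof}

If $X$ is an assembly, then (i) holds by Lemma~\ref{closure}, and the separated objects of $\cE/X$ form the category $\asm(A,\phi)/X$. Restricting (ii) to separated objects thus gives back the closure of categories of assemblies under slicing.

For ordinary and relative PCAs over $\Set$, the criterion can be phrased in purely categorical terms.

\begin{cor}
Suppose that $\cC=\Set$ and that every member of $\phi$ contains a singleton from $\phi$. Then $\cE/X$ is a realizability topos over a Grothendieck topos if and only if $Q\times_XQ'$ is projective whenever $Q\to X\leftarrow Q'$ are morphisms from projective objects.
\end{cor}
\begin{proof}
As in \cite{RR}, the projective objects are the partitioned ones. Indeed, prone covers split and each $R_U$ with $U\in\phi$ has a global section, so partitioned objects are projective by Lemma~\ref{choice}(i). Conversely, a projective object is a retract of a partitioned one, hence partitioned by (P3).

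If the stated condition holds, then any projective cover of $X$ is a partitioned presentation. If $P\to X$ is a partitioned presentation, then $Q$ and $Q'$ lift to $P$, and $Q\times_XQ'=(Q\times Q')\times_{P\times P}P^{(2)}$ is partitioned by Lemma~\ref{basic}(ii).
\end{proof}

The following example shows that Theorem~\ref{construction} reaches beyond the assemblies.

\begin{ex}\label{groups}
Consider Kleene's first model with the maximal filter, so that $\cE=\Eff$. Let $G\subseteq\mathbb N$ be a nontrivial group whose operations are restrictions of partial recursive functions. The mono
\[\nabla G\times R_G\to\nabla G\times\nabla G,\qquad(g,d)\mapsto(g,gd)\]
is an equivalence relation; let $X_G$ be its quotient. The cover $\nabla G\to X_G$, with constant $\ck$ and $\cs$ and with $\rho(g,h)=g^{-1}h$, is a normal presentation. We have $\Gamma X_G=1$. If $X_G$ were an assembly, it would therefore be subterminal. Then $\rho$ would be a nonconstant morphism $\nabla G\times\nabla G\to R$, contradicting Lemma~\ref{discrete}(ii).

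By Theorem~\ref{construction}, $\Eff/X_G$ is the realizability topos of a PCA over $\Set$. Its underlying set is $G\times\mathbb N$, and
\[(g,e)\cdot(h,a)=(h',a')\quad\Longleftrightarrow\quad e\cdot(g^{-1}h)\cdot a=\langle g^{-1}h',a'\rangle.\]
By Remark~\ref{filter}, its filter consists of the sets that contain $G\times\{n\}$ for some $n$.

This topos is not equivalent to $\Eff/I$ for any assembly $I$. Otherwise, Theorem~\ref{rigidity} would give $\Set/|I|\simeq\Set$, so $I\cong1$. The terminal object of $\Eff/X_G$ would then be projective, which would make $X_G$ a retract of $\nabla G$, and hence an assembly. \ruitje
\end{ex}

We end by showing that objects without a partitioned presentation always exist, unless the PCA is trivial.

\begin{thm}\label{omega}
Let $(A,\phi)$ be a PCA over an exact category, with $A\not\cong1$. Then $\cE$ has an object $X$ with $\Gamma X\cong1$ that has no partitioned presentation. If $\cE$ has a subobject classifier $\Omega$, then $\Omega$ has no partitioned presentation either.
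\end{thm}
\begin{proof}
Let $\Theta\subseteq\nabla A\times\nabla A$ be the assembly on $A\times A$ in which $(a,b)$ is realized by the codes of pairs $(e,e')$ with $ea=b$ and $e'b=a$. Such pairs exist, for example $(\ck b,\ck a)$. Using identity combinators, interchange and composition, we see that $\Theta$ is an equivalence relation. Put $X=\nabla A/\Theta$. Then $\Gamma X\cong1$.

Suppose that $X$ has a partitioned presentation. By Lemma~\ref{closure}(iii), there is one that factors through a cover $f\colon P\to\nabla A$. Let $\rho\colon P^{(2)}\to R^n$ be prone. The assembly $P^{(2)}$ is the pullback of $\Theta$ along $f\times f$. So its underlying object is $|P|\times|P|$, and a realizer of $(p,q)$ consists of realizers of $p$ and $q$, and a realizer of $(f(p),f(q))$ in $\Theta$. We have:
\begin{equation}\label{common}
\text{two elements of $P^{(2)}$ have a common realizer if and only if $\rho$ identifies them.}
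\end{equation}
Here `only if' holds since $\rho$ is tracked, and `if' holds since $\rho$ is prone.

Reason inside $\cC$. Applying an element of a witness for $f$ to any element of $A$, we obtain a $u\in A$ such that every $a\in A$ has a preimage under $f$ that is realized by $u$. Pick $\ck$ and $\cs$, let $x,y\in A$ be arbitrary, and put
\[a=\langle x,y\rangle,\qquad b=\langle y,x\rangle,\qquad c=\langle x,x\rangle.\]
Take preimages $p_a,p_b,p_c$ that are realized by $u$. Let $i=\lambda z.z$, and let $w=\lambda z.\langle z(\ck i),z\ck\rangle$ be the element that interchanges the components of a pair. In $\Theta$, the pair $(w,w)$ realizes both $(a,b)$ and $(c,c)$, while $(i,i)$ realizes both $(c,c)$ and $(a,a)$. By \eqref{common},
\[\rho(p_a,p_b)=\rho(p_c,p_c)=\rho(p_a,p_a).\]
By \eqref{common} again, $(a,b)$ and $(a,a)$ have a common realizer $(e,e')$. Then $b=ea=a$, so $x=y$. Thus $A\to1$ is mono. It is also a cover, which contradicts $A\not\cong1$.

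For the last claim, let $\chi\colon\nabla A\to\Omega$ classify $R\subseteq\nabla A$. A subobject $M\subseteq\nabla A\times\nabla A$ is contained in the kernel pair of $\chi$ if and only if
\[M\cap(R\times\nabla A)=M\cap(\nabla A\times R).\]
This says that, given a realizer of $(a,b)$ in the assembly $M$, each of $a$ and $b$ can be computed from the other. That is equivalent to $M\subseteq\Theta$. So $\Theta$ is the kernel pair of $\chi$, and $X$ is a subobject of $\Omega$. The claim now follows from Lemma~\ref{closure}(ii).
\end{proof}

If $A\cong1$, then $\RT(A,\phi)\simeq\cC$ and every object is partitioned. Together with Theorems~\ref{main} and~\ref{omega}, this gives our final result.

\begin{cor}
For a PCA $(A,\phi)$ over a Grothendieck topos, the following are equivalent:
\begin{itemize}
\item[\textup{(}i\textup{)}] every slice of $\RT(A,\phi)$ is the realizability topos of a PCA over a Grothendieck topos;
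\item[\textup{(}ii\textup{)}] $\RT(A,\phi)/\Omega$ is the realizability topos of a PCA over a Grothendieck topos;
\item[\textup{(}iii\textup{)}] $A\cong1$. \qed
\end{itemize}
\end{cor}

\end{document}
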